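\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\GG}{\mathcal G}
\newcommand{\NN}{\mathcal N}
\newcommand{\CC}{\mathcal C}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\sinc}{\mathsf s}
\renewcommand{\Re}{\operatorname{Re}}

\title{Consensus problems in directed networks of agents\\ with time-varying delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much time-varying delay the Laplacian consensus protocol tolerates on a directed network. For uniform delays, we extend the $3/2$ theorem of Myshkis to $\dot x(t)=-Ax(t-\tau(t))$ with an arbitrary matrix $A$: the margin for time-varying delays is at least $3/\pi$ times the margin for constant delays, and this factor is optimal. For non-uniform and asymmetric delays, we find the exact condition that an agent must satisfy for consensus to be guaranteed in every rooted network. It is the same for constant and time-varying delays, and reads $dh\le1/2$ for an integrator with in-degree $d$ and delay bound $h$. If the transmission delays or the topology also vary, the exact threshold becomes $dh\le1/e$.
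\end{abstract}

\section{Introduction}

Groups of vehicles, sensors or processors often have to agree on a common quantity by exchanging data with a few neighbors. The basic tool for this task is the Laplacian protocol \cite{JLM03,OSM04}. In practice the data are outdated when they are used, by an amount that differs from link to link and changes over time. One would like to know the largest delay that is compatible with consensus.

For undirected networks with symmetric delays, the answer is expressed through the norm of the Laplacian $L$. Olfati-Saber and Murray \cite{OSM04} obtained the margin $\pi/(2\|L\|)$ for a uniform constant delay. Bliman and Ferrari-Trecate \cite{BFT} showed that it persists for non-uniform constant delays. They also derived the margin $3/(2\|L\|)$ for a uniform time-varying delay from the scalar theorem of Myshkis and Yorke \cite{Mys51,Yor70}. For delays that are both non-uniform and time-varying they gave a sufficient bound, which deteriorates quickly with the size of the network.

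On directed networks the eigenvalues of $L$ are complex, and the scalar theorem no longer applies. The extensions of it that we know concern real scalar equations \cite{Mal23} or diagonally dominant systems \cite{STZ02}. Constant delays can be treated in the frequency domain \cite{TL08,MPA10,LV10}. In particular, Tian and Liu \cite{TL08} proved consensus when the in-degree of each agent times its constant input delay is less than $1/2$. Delays that affect only the neighbors' states are harmless, even if they vary \cite{Mo04,PC23}. Time-varying delays that also affect an agent's own state are usually handled by linear matrix inequalities \cite{SWX08,BS20,JLC22}. These are only sufficient, must be solved numerically, and often require a bound on the derivative of the delays.

In this paper we obtain sharp closed-form conditions for directed networks, with no assumption on how fast the delays vary. First, we prove a $3/2$ theorem for arbitrary matrices. It locates the margin of any network under a uniform time-varying delay between $3/\pi\approx0.955$ times and once the constant-delay margin, and gives it exactly for real critical eigenvalues and for those with argument at least $\pi/4$. Second, for non-uniform delays we characterize the agents, possibly of high order, that can be interconnected in any way without destroying consensus. Third, we give a necessary and sufficient condition, for each strongly connected network, when the transmission delays are time-varying and of unknown size. The constants $1/2$ and $1/e$ that appear in the last two results are the thresholds of string stability and non-oscillation in car following with a constant reaction time \cite{CHM58,HMPR59}.

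Sections~\ref{sec:tools} and \ref{sec:model} introduce the notation and the model. The three results are proved in Sections~\ref{sec:uniform}--\ref{sec:indep} and applied to loop-shaped and complete graphs in Section~\ref{sec:examples}.

\section{Tools for directed graphs and signals}
\label{sec:tools}

The network is a directed graph $\GG$ on $\NN=\{1,\dots,N\}$, $N\ge2$, with weights $a_{ij}\ge0$ and $a_{ii}=0$. Agent $j$ is a \emph{neighbor} of $i$ if $a_{ij}>0$; information then flows from $j$ to $i$. Sums over $j$ run over the neighbors of $i$. The \emph{in-degree} is $d_i=\sum_ja_{ij}$ and the Laplacian is $L=\operatorname{diag}(d_i)-(a_{ij})$. The graph is \emph{rooted} if some agent has a directed path to every other, and \emph{balanced} if $\one^TL=0$.

We use two consequences of the Perron--Frobenius theorem. If $\GG$ is rooted, then $0$ is a simple eigenvalue of $L$, with eigenvector $\one$, and the other eigenvalues have positive real parts. For each strongly connected component $\CC$ there are $\xi_i>0$ such that
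\begin{equation}\label{eq:xi}
\sum_{i\in\CC}\xi_ia_{ij}=\xi_j\sum_{l\in\CC}a_{jl},\qquad j\in\CC .
\end{equation}

The shift of a signal is $S_uf=f(\cdot-u)$. Constants denoted by $C$ may change from line to line.

\section{Delayed multi-agent models}
\label{sec:model}

Each agent has a scalar state $x_i$ and applies the protocol
\begin{equation}\label{eq:u}
u_i(t)=\sum_ja_{ij}\Big[x_j\big(t-\tau_{ij}(t)-\sigma_{ij}(t)\big)-x_i\big(t-\tau_{ij}(t)\big)\Big].
\end{equation}
The \emph{processing delay} $\tau_{ij}(t)\in[0,h_{ij}]$ affects both states. The \emph{transmission delay} $\sigma_{ij}(t)\ge0$ affects only the neighbor's state. All delays are measurable and bounded, and no symmetry is assumed. Unless otherwise stated, the agents are integrators:
\begin{equation}\label{eq:int}
\dot x_i=u_i .
\end{equation}
Initial functions are bounded and continuous, and solutions are locally absolutely continuous for $t\ge0$. Vector states can be treated componentwise.

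\begin{definition}
The network achieves \emph{exponential consensus} if every solution converges exponentially to a multiple of $\one$.
\end{definition}

The model of \cite{BFT} is the case $\sigma_{ij}=0$, $a_{ij}=a_{ji}$, $\tau_{ij}=\tau_{ji}$. The average of the states is then constant, so consensus is average consensus. The same holds if $\GG$ is balanced, $\sigma_{ij}=0$ and all the $\tau_{ij}$ coincide.

Initial conditions can be traded for an input. Multiply a solution by a smooth function equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. The product vanishes for $t\le0$ and solves the same equation with a bounded, compactly supported additive input.

\section{The case of uniform delays}
\label{sec:uniform}

When $\sigma_{ij}=0$ and $\tau_{ij}=\tau$, the dynamics is $\dot x(t)=-Lx(t-\tau(t))$. If $\GG$ is rooted, the space splits into the span of $\one$ and the range of $L$, and the component along $\one$ is constant. Consensus thus amounts to the stability of
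\begin{equation}\label{eq:A}
\dot x(t)=-Ax(t-\tau(t)),
\end{equation}
where $A$ is the restriction of $L$ to its range. In the rest of this section, $A$ is \emph{any} real or complex matrix whose eigenvalues have positive real parts.

Let $h_v(A)$ be the supremum of the $h$ such that \eqref{eq:A} is exponentially stable for all measurable delays with values in $[0,h]$. Define $h_c(A)$ in the same way with constant delays. It is classical \cite{HS96,KZ23} that
\[
h_c(A)=\min_\lambda\frac{\alpha(\lambda)}{|\lambda|},\qquad \alpha(\lambda)=\frac\pi2-|\arg\lambda|,
\]
where $\lambda$ runs over the eigenvalues of $A$. For $0<\alpha\le\pi/2$, set
\[
b(\alpha)=\frac32\sin\alpha-\frac12\,\alpha\cos\alpha,\qquad
\beta(\alpha)=\begin{cases}\alpha&\text{if }\alpha\le\pi/4,\\ b(\alpha)&\text{if }\alpha>\pi/4.\end{cases}
\]

\begin{theorem}[Time-varying delay]\label{th:uniform}
For every such matrix $A$,
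\begin{equation}\label{eq:main1}
\frac3\pi\,h_c(A)\ \le\ \min_\lambda\frac{\beta(\alpha(\lambda))}{|\lambda|}\ \le\ h_v(A)\ \le\ h_c(A).
\end{equation}
The middle inequality is an equality if the minimum is attained at an eigenvalue that is real or satisfies $|\arg\lambda|\ge\pi/4$. In particular, $h_v=\frac3\pi h_c$ if all eigenvalues are real, and $h_v=h_c$ if all satisfy $|\arg\lambda|\ge\pi/4$.
\end{theorem}

We first note that
\begin{equation}\label{eq:b}
\sin\alpha\le b(\alpha),\qquad \frac3\pi\,\alpha\le b(\alpha)\le\alpha .
\end{equation}
The first inequality follows from $\alpha\cos\alpha\le\sin\alpha$. The derivative of $b(\alpha)/\alpha$ has the sign of $3(\alpha\cos\alpha-\sin\alpha)+\alpha^2\sin\alpha$. This function vanishes at $0$ and has derivative $\alpha(\alpha\cos\alpha-\sin\alpha)\le0$. So $b(\alpha)/\alpha$ decreases from $1$ to $3/\pi$.

Theorem~\ref{th:uniform} rests on two lemmas about the complex equation
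\begin{equation}\label{eq:z}
\dot z(t)=-\lambda z(t-\tau(t)),\qquad |\lambda|=1,\quad \alpha(\lambda)=\alpha,\quad 0\le\tau(t)\le h .
\end{equation}
The first one replaces the broken-line comparison of \cite{Mys51,Yor70} by a comparison with a profile made of a cosine arc and a straight line.

\begin{lemma}\label{le:profile}
If $h<b(\alpha)$, then \eqref{eq:z} is exponentially stable, uniformly in the delay.
\end{lemma}

\begin{proof}
Write $b=b(\alpha)$. Define a continuous nonincreasing function $F$ by
\[
F(v)=\begin{cases}1,&v\le-\sin\alpha,\\ \sin(\arccos v-\alpha),&-\sin\alpha\le v\le\cos\alpha,\\ 0,&v\ge\cos\alpha.\end{cases}
\]
Since $\lambda=\sin\alpha\pm\ii\cos\alpha$, for $|w|\le1$ we have
\begin{equation}\label{eq:F}
\Re(-\lambda w)\le\sin\big(\arccos(\Re w)-\alpha\big)\le F(\Re w).
\end{equation}
Let $B(s)=1$ for $s\le0$, $B(s)=\cos s$ for $0\le s\le\pi/2$, and $B(s)=\pi/2-s$ for $s\ge\pi/2$. This function is concave and nonincreasing.

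\emph{Step 1. For all real $s$,}
\begin{equation}\label{eq:Psi}
\Psi(s):=1-B(s)-\int_{-\infty}^{s+b}F(B(u))\,du\ \ge0 .
\end{equation}
Write $F(B(u))=\sin\psi(u)$ with $\psi(u)\in[0,\pi/2]$. Then $\psi=0$ for $u\le\alpha$ and $\psi=\pi/2$ for $u\ge\pi/2+\sin\alpha$. In between, $\psi=\arccos B-\alpha$ has slope at least $1$, because $|B'|\ge\sqrt{1-B^2}$.

Since $b\le\alpha$, we have $\Psi=0$ for $s\le0$. For $s\ge\pi/2$ we have $\Psi'\ge0$. On $(0,\pi/2)$ we have $\Psi'(s)=\sin s-\sin\psi(s+b)$, and once $\psi(s+b)>s$ this inequality persists. So $\Psi$ is first nondecreasing and then nonincreasing on $[0,\pi/2]$, and it suffices to check $s=\pi/2$. Using $b\ge\sin\alpha$,
\begin{align*}
\int_{-\infty}^{\pi/2+b}F(B(u))\,du
&=\int_\alpha^{\pi/2}\sin(u-\alpha)\,du+\int_0^{\sin\alpha}\!\big(v\sin\alpha+\sqrt{1-v^2}\cos\alpha\big)dv+b-\sin\alpha\\
&=(1-\sin\alpha)+\tfrac12(\sin\alpha+\alpha\cos\alpha)+b-\sin\alpha=1 .
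\end{align*}
Hence $\Psi(\pi/2)=0$, which proves \eqref{eq:Psi}.

\emph{Step 2.} Put $\delta=(b-h)/2$ and $\eta=B(\alpha-\delta)-B(\alpha)$. Since $0<\delta<\alpha$, we have $0<\eta<1-\cos\alpha$. By concavity,
\begin{equation}\label{eq:conc}
B(v-\delta)\ge B(v)+\eta\qquad(v\ge\alpha).
\end{equation}
We claim that there is $T$, depending only on $\alpha$ and $h$, with the following property: if \eqref{eq:z} holds on $[-T,0]$ and $|z|\le1$ on $[-T-h,0]$, then $|z(0)|<1-\eta$.

Suppose that $|z(0)|\ge1-\eta$. After a rotation, $z(0)$ is real and positive. Put $y(s)=\Re z(-s)$, and consider the statement
\[
\Pi(c,R):\qquad y(s)\ge B(\max\{s+c,\alpha\})\quad\text{for }0\le s\le R .
\]
It holds for $c=c_0:=\pi/2+1$ and $R=T$, since $y\ge-1$.

Assume $\Pi(c,R)$ with $R\le T$. Since $F(B(\max\{v,\alpha\}))=F(B(v))$, inequality \eqref{eq:F} gives $-y'(u)\le F(B(u+h+c))$ for almost all $u\in[0,R-h]$. By \eqref{eq:Psi}, for $0\le s\le R-h$,
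\begin{equation}\label{eq:slide}
y(s)\ge1-\eta-\int_{-\infty}^{s+h+c}F(B(u))\,du\ge B(s+c-2\delta)-\eta .
\end{equation}
With $v=\max\{s+c-\delta,\alpha\}$, the right-hand side is at least $B(v-\delta)-\eta\ge B(v)$, by \eqref{eq:conc}. Thus $\Pi(c-\delta,R-h)$ holds.

After $n$ iterations, \eqref{eq:slide} gives $y(s)\ge1-\eta$ for $0\le s\le\min\{n\delta-c_0,\,T-(n+1)h\}$. Choosing $n$ and then $T$ large makes this interval as long as we wish. On it, except for a final part of length $h$, the first inequality in \eqref{eq:F} gives
\[
y'\ge\sin\big(\alpha-\arccos(1-\eta)\big)>0 .
\]
This contradicts $|y|\le1$, and the claim follows.

By linearity and translation, every solution satisfies $|z(t)|\le(1-\eta)\max_{[t-T-h,t]}|z|$ for $t\ge T$. Together with $|z(t)|\le e^t\max_{[-h,0]}|z|$, this yields uniform exponential decay.
\end{proof}

The second lemma uses a small-gain argument with a homotopy, as in \cite{MR97,KR07}. The complex kernel $m$ below is chosen so that nothing is lost on the solution $e^{\ii t}$, which appears at the constant delay $\alpha$.

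\begin{lemma}\label{le:gain}
If $h<\alpha\le\pi/4$, then \eqref{eq:z} is exponentially stable, uniformly in the delay.
\end{lemma}

\begin{proof}
By conjugation we may take $\lambda=-\ii e^{\ii\alpha}$. Let $\mathcal H$ and $\mathcal L$ consist of the functions in $H^1(\mathbb R)$ and $L^2(\mathbb R)$ that vanish for $t\le0$, and let $\|\cdot\|$ be the $L^2$ norm. For $\vartheta\in[0,1]$, define $P_\vartheta:\mathcal H\to\mathcal L$ by
\begin{align*}
(P_\vartheta z)(t)&=\dot z(t)/\lambda+(1-\vartheta)z(t)+\vartheta z(t-\tau(t))\\
&=\dot z(t)/\lambda+z(t-\alpha)+\int_0^\alpha\chi(t,s)\,\dot z(t-\alpha+s)\,ds ,
\end{align*}
where $\chi=1$ for $s<\alpha-\tau(t)$ and $\chi=1-\vartheta$ otherwise. Let $Q$ be the time-invariant operator obtained by replacing $\chi$ with
\[
m(s)=\tfrac12(1+\ii\alpha)e^{-\ii s},\qquad\text{and put}\quad R=\alpha|m|=\tfrac12\alpha\sqrt{1+\alpha^2}.
\]
For $0<s\le\alpha$ we have $2\Re m=\cos s+\alpha\sin s>1$. So $|\chi-m|^2=|m|^2-\chi(2\Re m-\chi)\le|m|^2$. On $(0,\alpha-h)$ we have $\chi=1$ and the inequality is strict. By the Cauchy--Schwarz inequality, there is $\rho<1$, depending only on $\alpha$ and $h$, such that
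\begin{equation}\label{eq:PQ}
\|P_\vartheta z-Qz\|\le\rho R\,\|\dot z\| .
\end{equation}

Next we show that $\|Qz\|\ge R\|\dot z\|$. At frequency $\omega$, set
\[
\phi=(\omega-1)\alpha/2,\qquad c=\omega\alpha/2=\phi+\alpha/2,\qquad \sinc=\frac{\sin\phi}{\phi}.
\]
The symbol of $Q$ is $-e^{-\ii(\alpha+\phi)}q$, where
\[
q=(\omega-1)\cos\phi+\alpha c\,\sinc+\ii\big((\omega+1)\sin\phi-c\,\sinc\big).
\]
Expanding, with $\sinc'=d\sinc/d\phi=(\cos\phi-\sinc)/\phi$, gives $|q|^2-R^2\omega^2=(\omega-1)^2J$, where
\[
J=1+\alpha c\,\sinc^2+\alpha^2c\,\sinc\,\sinc'-R^2c^2\,\frac{1-\sinc^2}{\phi^2}.
\]
We have $|\sinc|\le\min\{1,1/|\phi|\}$, $|\sinc'|\le1/2$ and $1-\sinc^2\le\min\{1,\phi^2/3\}$. Also $\alpha<0.8$ and $R^2<0.27$.

If $c\ge0$, then $|c\,\sinc|\le1+\alpha/2\le1.4$ and $|c/\phi|\sqrt{1-\sinc^2}\le1+\alpha/(2\sqrt3)\le1.24$. Hence
\[
J\ge1-0.32\cdot1.4-0.27\cdot1.24^2>0 .
\]
If $c<0$, then $p=c/\phi$ lies in $(0,1)$ and $\alpha/|\phi|=2(1-p)$. Hence
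\[
J\ge1-2p(1-p)-0.32p-0.27p^2=1-2.32p+1.73p^2>0 .
\]
So $|q|\ge R|\omega|$, and Plancherel's theorem gives $\|Qz\|\ge R\|\dot z\|$.

By \eqref{eq:PQ}, $\|P_\vartheta z\|\ge(1-\rho)R\|\dot z\|$. Moreover $\|z\|\le\|P_\vartheta z\|+(1+\alpha)\|\dot z\|$. The operators $P_\vartheta$ are therefore bounded below, uniformly in $\vartheta$ and in the delay. They depend continuously on $\vartheta$ in norm, and $P_0$ is onto because $\Re\lambda>0$. By the method of continuity, $P_1$ is invertible.

Conjugation by $e^{\eps t}$ changes $P_1$ by $O(\eps)$ in norm, so invertibility persists for small $\eps>0$. After the cutoff of Section~\ref{sec:model}, every solution thus satisfies $e^{\eps t}z\in H^1$, with a bound proportional to the size of its initial function. This gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:uniform}]
The first inequality follows from \eqref{eq:b}, and the last one is obvious. For the middle one, put $A$ in triangular form. After rescaling time by $|\lambda|$, each diagonal equation is uniformly exponentially stable by Lemma~\ref{le:profile} or Lemma~\ref{le:gain}. By variation of constants \cite[Chapter 6]{HVL93}, exponentially decaying inputs give exponentially decaying solutions, so the cascade is exponentially stable.

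Solutions along an eigenvector show that $h_v(A)\le h_v(\lambda)$ for each eigenvalue $\lambda$. If $\alpha(\lambda)\le\pi/4$, then $h_v(\lambda)\le h_c(\lambda)=\beta(\alpha(\lambda))/|\lambda|$. If $\lambda$ is real, we use Myshkis' example: for $\lambda=1$, the $\frac52$-periodic delay equal to $\min\{t,3/2\}$ on $[0,5/2)$ gives $z(5/2)=-z(0)$. Thus $h_v(\lambda)\le3/(2\lambda)=\beta(\pi/2)/\lambda$.
\end{proof}

\begin{remark}
For $0<|\arg\lambda|<\pi/4$ we do not determine $h_v(\lambda)$ exactly. The ratio $b(\alpha)/\alpha$ of the two bounds exceeds $0.98$ for $|\arg\lambda|\ge\pi/8$, and tends to $3/\pi$ on the real axis, where the lower bound is exact.
\end{remark}

\section{The case of non-uniform delays}
\label{sec:nonuniform}

We now let each link have its own time-varying processing delay. The transmission delays $\sigma_{ij}$ are constant but arbitrary. The argument also covers agents with actuator dynamics, so in this section we replace \eqref{eq:int} by
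\begin{equation}\label{eq:act}
\dot x_i(t)=\int_{[0,\infty)}u_i(t-s)\,k_i(ds)+w_i(t).
\end{equation}
Here $k_i$ is a probability measure with a finite exponential moment and mean $\theta_i$. The input $w_i$ is bounded and decays exponentially; it accounts for the initial state of the actuator. The integrator corresponds to the unit mass at $0$. The agent $\theta_i\ddot x_i+\dot x_i=u_i$ corresponds to an exponential law, and convolutions of such laws give agents of any order.

The relevant quantity is
\begin{equation}\label{eq:kappa}
\kappa_i=\sum_ja_{ij}\ell_{ij}+\Big(d_i\sum_ja_{ij}\ell_{ij}^2\Big)^{1/2},\qquad \ell_{ij}=h_{ij}+\theta_i .
\end{equation}
It is the in-degree times the sum of the weighted mean and the weighted root mean square of the lags $\ell_{ij}$. It depends only on the \emph{type} of the agent, by which we mean $k_i$ and the list of pairs $(a_{ij},h_{ij})$.

\begin{theorem}[Time-varying delays]\label{th:nonuniform}
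Consider the network \eqref{eq:u}, \eqref{eq:act}.
\begin{enumerate}
\item If $\GG$ is rooted and $\kappa_i\le1$ for all $i$, exponential consensus is achieved for all measurable $\tau_{ij}(t)\in[0,h_{ij}]$ and all constant $\sigma_{ij}\ge0$.
\item If $\GG$ is strongly connected and $\kappa_i>1$ for all $i$, there is an exponentially growing solution for $\tau_{ij}\equiv h_{ij}$ and suitable constant $\sigma_{ij}$.
\item Given a type with $\kappa>1$, there are two strongly connected networks, with $\tau_{ij}\equiv h_{ij}$ and $\sigma_{ij}=0$, that have exponentially growing solutions. In the first, all agents have this type. In the second, one agent has this type and all others are delay-free integrators.
\end{enumerate}
\end{theorem}

Thus $\kappa\le1$ is necessary and sufficient for a type to be usable in every rooted network, and time variation of the delays costs nothing. For integrators with in-degree $d$ and a common bound $h$, on any given strongly connected graph, consensus holds for all the delays in item 1 \emph{if and only if} $dh\le1/2$.

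\begin{proof}[Proof of item 1]
The idea is to estimate the velocities rather than the states. By the cutoff of Section~\ref{sec:model} we may assume that $x=0$ for $t\le0$. The additional input decays exponentially because $k_i$ has an exponential moment. For a horizon $t_f<\infty$ and a small $\eps>0$, put
\[
\langle f,g\rangle=\int_0^{t_f}e^{2\eps t}f(t)g(t)\,dt,\qquad\|f\|^2=\langle f,f\rangle .
\]
All signals vanish for $t\le0$, so $\|S_uf\|\le e^{\eps u}\|f\|$. The constants below do not depend on $t_f$ or on $\eps$.

Fix a strongly connected component $\CC$, and let $\CC'$ be the set of its neighbors outside $\CC$. Put
\[
X=\max_{i\in\CC}\|\dot x_i\|,\qquad W=\sum_{i\in\CC}\|w_i\|+\sum_{j\in\CC'}\|\dot x_j\| .
\]
We shall prove that $X\le CW$ for small $\eps$. This is trivial for a single agent without neighbors, so assume $d_i>0$ on $\CC$.

\emph{Step 1. A dissipation inequality.} Fix $i\in\CC$ and drop the index $i$ where possible. Set $e_j=S_{\sigma_{ij}}x_j-x_i$ and $y=\sum_ja_je_j$. Then $u(t)=\sum_ja_je_j(t-\tau_j(t))$, and so
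\[
\dot x_i=y-r+w,\qquad r(t)=\sum_ja_j\int_0^\infty\chi_j(t,v)\,\dot e_j(t-v)\,dv ,
\]
where $\chi_j(t,v)=k\{s:s+\tau_j(t-s)>v\}$. We have
\[
0\le\chi_j(t,v)\le K_j(v):=k\{s:s+h_j>v\},\qquad\int_0^\infty K_j=\ell_j .
\]
It follows that $\|r\|\le C\max_j\|\dot e_j\|$, and that $\dot e_j$, $\dot y$ and $y$ have norms at most $C(X+W)$.

Squaring $S_{\sigma_{ij}}\dot x_j=\dot x_i+\dot e_j$ and summing gives
\begin{equation}\label{eq:identity}
\sum_ja_j\big(S_{\sigma_{ij}}\dot x_j\big)^2=d\,\dot x_i^2+\sum_ja_j\dot e_j^2+2\dot y\,(y-r+w).
\end{equation}
Integration by parts gives $2\langle\dot y,y\rangle\ge-2\eps\|y\|^2$, so the term to be controlled is $2\dot yr$. If all $\ell_j$ vanish, then $r=0$ and $\kappa=0$, and we set $\Gamma=0$ below. Otherwise put
\[
\bar\ell=\Big(\frac1d\sum_ja_j\ell_j^2\Big)^{1/2},\qquad c_j=\ell_j+\bar\ell,\qquad f_j=\dot e_j/c_j,\qquad p_j=a_jc_j .
\]
These choices give
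\begin{equation}\label{eq:p}
\sum_jp_j=\kappa,\qquad\sum_jp_j\ell_j=\bar\ell\kappa,\qquad\dot y=\sum_jp_jf_j .
\end{equation}
For real $f,g$ and $0\le\chi\le K$ we have $2\chi fg\le\frac K2(f+g)^2=K\big[f^2+g^2-\frac12(f-g)^2\big]$. Therefore
\[
2\langle\dot y,r\rangle\le\sum_{j,l}p_jp_l\int_0^\infty K_j(v)\big[\|f_l\|^2+\|S_vf_j\|^2\big]dv-\Gamma,
\]
where
\[
\Gamma=\frac12\sum_{j,l}p_jp_l\int_0^\infty K_j(v)\,\|f_l-S_vf_j\|^2\,dv .
\]
We have $\int K_j(v)e^{2\eps v}dv\le\ell_j+C\eps$. By \eqref{eq:p}, the double sum is thus at most
\[
\kappa\sum_jp_j(\bar\ell+\ell_j+C\eps)\|f_j\|^2\le(\kappa+C\eps)\sum_ja_j\|\dot e_j\|^2 .
\]
Define $D_i\ge0$ by $D_i^2=(1-\kappa)\sum_ja_j\|\dot e_j\|^2+\Gamma$. Integrating \eqref{eq:identity} with the weight $e^{2\eps t}$ yields
\[
d_i\|\dot x_i\|^2+D_i^2\le\sum_ja_{ij}\|\dot x_j\|^2+C(\eps X^2+XW+W^2).
\]
Multiply by $\xi_i$ and sum over $\CC$. By \eqref{eq:xi}, the terms $\|\dot x_j\|^2$ with $j\in\CC$ are absorbed by the left-hand side. With $D=\max_{i\in\CC}D_i$ we obtain
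\begin{equation}\label{eq:D}
D^2\le C(\eps X^2+XW+W^2).
\end{equation}

\emph{Step 2. The relative velocities control the velocities.} Let $E$ be the largest of the norms $\|\dot e_{ij}\|$ with $i\in\CC$, and let $Y=\max_{i\in\CC}\|y_i\|$. We claim that
\begin{equation}\label{eq:XY}
X+Y\le C(E+W).
\end{equation}
Write $f\approx g$ if $\|f-g\|\le C(E+W)$. For $i\in\CC$ we have $\dot x_i\approx y_i$ and $\|\dot y_i\|\le CE$. Hence $S_v\dot x_i\approx S_vy_i\approx y_i$, uniformly for $0\le v\le\max\sigma_{ij}$. Along a link inside $\CC$,
\[
y_i\approx\dot x_i\approx S_{\sigma_{ij}}\dot x_j\approx y_j .
\]
So all the $y_i$ with $i\in\CC$ are equivalent, and it suffices to show that one of them is $\approx0$.

If some $i\in\CC$ has a neighbor $j\in\CC'$, then $y_i\approx S_{\sigma_{ij}}\dot x_j\approx0$. If $\CC'$ is empty, \eqref{eq:xi} gives
\[
\sum_i\xi_iy_i+\sum_{i,j}\xi_ia_{ij}\int_0^{\sigma_{ij}}S_v\dot x_j\,dv=0 .
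\]
Thus $\big(\sum_i\xi_i+\sum_{i,j}\xi_ia_{ij}\sigma_{ij}\big)y_l\approx0$ for any $l\in\CC$. This proves \eqref{eq:XY}.

\emph{Step 3. The dissipation controls the relative velocities.} If $\kappa_i<1$, then $\|\dot e_{ij}\|\le CD$ by the definition of $D_i$.

Let $\kappa_i=1$, and drop the index $i$ again. Choose $j$ with $\ell_j>0$. Then $K_j$ is bounded below by a positive constant on some interval $[0,\delta]$. The term $\Gamma$ gives
\[
\int_0^\delta\|f_l-S_vf_j\|\,dv\le CD\qquad\text{for every }l,\text{ including }l=j.
\]
Hence $\|f_l-f_j\|\le CD$. By \eqref{eq:p}, $\dot y$ is a convex combination of the $f_l$. It follows that
\[
\|f_l-\dot y\|\le CD,\qquad\int_0^\delta\|\dot y-S_v\dot y\|\,dv\le CD .
\]
For an integer $1\le n\le1/\eps$ and $v\le\delta$, telescoping gives $\|\dot y-S_{nv}\dot y\|\le Cn\|\dot y-S_v\dot y\|$. Since $\int_0^\delta S_{nv}\dot y\,dv=(y-S_{n\delta}y)/n$, we get $\|\dot y\|\le CnD+CY/n$.

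In both cases, \eqref{eq:XY} leads to $E\le CnD+C(E+W)/n$, with $C$ independent of $n$. Fix $n\ge2C$. Then $E\le C(D+W)$ for all small $\eps$.

\emph{Step 4.} Steps 2 and 3 give $X\le C(D+W)$. With \eqref{eq:D}, we obtain $X^2\le C(\eps X^2+XW+W^2)$. Since $X$ is finite, $X\le CW$ for small $\eps$.

Apply this to the components in the order of the information flow, and let $t_f\to\infty$. We find that $e^{\eps t}\dot x$ and $e^{\eps t}y$ are square integrable. So $x$ converges exponentially to a limit $x^\infty$. Since $y\to-Lx^\infty$, we have $Lx^\infty=0$. As $\GG$ is rooted, $x^\infty$ is a multiple of $\one$.
\end{proof}

\begin{proof}[Proof of items 2 and 3]
Take $w=0$ and $\tau_{ij}\equiv h_{ij}$. Let $\hat k_i$ be the Laplace transform of $k_i$, and put
\[
G_{ij}(s)=a_{ij}\hat k_i(s)e^{-sh_{ij}},\qquad g_i(s)=s+\sum_jG_{ij}(s).
\]
The function $e^{st}v$ is a complex solution if $g_i(s)v_i=\sum_jG_{ij}(s)e^{-s\sigma_{ij}}v_j$ for all $i$.

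For one agent, write $m=\sum_ja_j\ell_j$ and $q=\sum_ja_j\ell_j^2$. Using $\hat k(s)=1-\theta s+O(s^2)$, we find
\[
\big|g(\ii\omega)/\hat k(\ii\omega)\big|^2=d^2+\big[(1-m)^2-dq\big]\omega^2+O(\omega^3).
\]
Since $m\le\sqrt{dq}$, the bracket is negative exactly when $\kappa>1$. In that case
\begin{equation}\label{eq:sign}
\sum_j|G_j(s)|>|g(s)|\ \text{ for $s=\ii\omega$, $\omega>0$ small},\qquad
\sum_j|G_j(s)|<|g(s)|\ \text{ for }\Re s>2d .
\end{equation}

For item 2, choose a small $\omega>0$ such that no $g_i$ or $\hat k_i$ vanishes on the segment $s=\gamma+\ii\omega$, $0\le\gamma\le3\max_id_i$. This excludes only countably many $\omega$. By choosing continuous arguments, we find continuous functions $\sigma_{ij}(\gamma)>0$ for which all the numbers $G_{ij}(s)e^{-s\sigma_{ij}(\gamma)}/g_i(s)$ with $a_{ij}>0$ are real and positive. They form a nonnegative matrix. By \eqref{eq:sign}, its row sums exceed $1$ at $\gamma=0$ and are less than $1$ at the other end of the segment. So its spectral radius equals $1$ at some $\gamma>0$, and a Perron vector gives a growing solution.

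For item 3, \eqref{eq:sign} provides $s_0$ with $\Re s_0>0$ and $\sum_j|G_j(s_0)|=|g(s_0)|$. So $g-\sum_j\zeta_jG_j$ vanishes at $s_0$ for suitable $\zeta_j$ of modulus one. By Hurwitz's theorem, it still has a zero in $\Re s>0$ when the $\zeta_j$ are replaced by nearby, distinct, nontrivial roots of unity $e^{2\pi\ii n_j/N}$, with $N$ prime. Let agent $i$ listen to the agents $i+n_j$ modulo $N$, with weights $a_j$ and delays $h_j$. This network is strongly connected, and $v_i=e^{2\pi\ii\,i/N}$ gives a growing solution.

Finally, apply the argument of item 2 to a single agent that listens to itself on all its links. It gives $\sigma_j>0$ such that $g-\sum_jG_je^{-s\sigma_j}$ has a zero in $\Re s>0$. Such a zero persists when $e^{-s\sigma_j}$ is replaced by $(1+s\sigma_j/n)^{-n}$ with $n$ large. The latter is the transfer function of a chain of $n$ delay-free integrators, each following the previous one with weight $n/\sigma_j$. One such chain for each link gives the second network.
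\end{proof}

\section{A condition for time-varying transmission delays and topologies}
\label{sec:indep}

We return to the integrators \eqref{eq:int}. The transmission delays may now vary in time, with an arbitrary bound, and the weights $a_{ij}(t)\ge0$ may be measurable functions. As in \cite{Mo04}, the graph is \emph{uniformly rooted} if there are $T,\delta>0$ such that, for every $t$, the links with $\int_t^{t+T}a_{ij}\ge\delta$ form a rooted graph.

The condition on agent $i$ is that, for some constant $\mu_i>0$,
\begin{equation}\label{eq:N}
\sum_ja_{ij}(t)\,e^{\mu_ih_{ij}}\le\mu_i\qquad\text{for almost all }t .
\end{equation}
If $h_{ij}=h>0$ for all $j$, the best choice is $\mu_i=1/h$ and \eqref{eq:N} reads $d_i(t)h\le1/e$. This is the classical non-oscillation condition for scalar delay equations \cite{GL91}.

\begin{theorem}[Time-varying transmission delays]\label{th:indep}
Consider the network \eqref{eq:u}, \eqref{eq:int}.
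\begin{enumerate}
\item If the graph is uniformly rooted and all agents satisfy \eqref{eq:N}, exponential consensus is achieved for all measurable $\tau_{ij}(t)\in[0,h_{ij}]$ and all bounded measurable $\sigma_{ij}(t)\ge0$.
\item If the graph is fixed and strongly connected and one agent violates \eqref{eq:N}, there are periodic delays in this class with an unbounded solution.
\item If $dh>1/e$, there is a uniformly rooted periodic network of three agents, with $d_i(t)\le d$, $\tau_{ij}\equiv h$ and $\sigma_{ij}=0$, that has an unbounded solution.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Item 1.} Let $H>0$ bound all the sums $\tau_{ij}+\sigma_{ij}$, and put $\mu=\max_i\mu_i$. Introduce $z_i=x_i+\dot x_i/\mu_i$, so that $\dot x_i=\mu_i(z_i-x_i)$. Integrating this relation over $[t-\tau_{ij},t]$ and substituting in \eqref{eq:u} gives, for almost all $t\ge H$,
\begin{equation}\label{eq:convex}
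\begin{split}
z_i(t)={}&\Big(1-\sum_j\frac{a_{ij}}{\mu_i}e^{\mu_i\tau_{ij}}\Big)x_i(t)+\sum_j\frac{a_{ij}}{\mu_i}\,x_j(t-\tau_{ij}-\sigma_{ij})\\
&+\sum_ja_{ij}\int_{t-\tau_{ij}}^te^{\mu_i(s-t+\tau_{ij})}z_i(s)\,ds .
\end{split}
\end{equation}
Here the weights and delays are evaluated at $t$. By \eqref{eq:N}, the right-hand side is a convex combination, and the values of $z_i$ have total weight at most $1-e^{-\mu H}$ in it.

Fix $t_0\ge H$. Let $[m,M]$ be the smallest interval containing almost all values of all $x_i$ and $z_i$ on $[t_0-H,t_0]$. We show that these functions stay in $[m,M]$. Let $\nu(t)$ be the essential supremum of $\max_i(z_i-M)_+$ on $[t_0,t]$. Then $x_i(t)-M\le\mu(t-t_0)\nu(t)$, and \eqref{eq:convex} gives
\[
\nu(t)\le\big(1-e^{-\mu H}+\mu(t-t_0)\big)\nu(t).
\]
So $\nu=0$ on an interval of fixed length, and by iteration for all $t$. The lower bound is symmetric.

By \eqref{eq:convex}, the nonnegative functions $g_i=M-x_i$ satisfy
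\begin{equation}\label{eq:g}
\dot g_i(t)\ge-\mu g_i(t)+\sum_ja_{ij}(t)\,g_j(t-\tau_{ij}-\sigma_{ij}),\qquad t\ge t_0,
\end{equation}
and so do the functions $\tilde g_i=x_i-m$. The rest is the usual propagation argument \cite{Mo04,PC23}. Put $t_n=t_0+n(H+T)$ and $\rho=\min\{1,\delta\}e^{-2\mu(H+T)}$. Let $U_n$ be the set of agents with $g_i(t_n)\ge\rho^n(M-m)/2$, and define $\tilde U_n$ likewise. Then $U_0\cup\tilde U_0=\NN$.

By \eqref{eq:g}, $U_{n+1}$ contains $U_n$, together with every $i$ such that $\int_{t_n+H}^{t_{n+1}}a_{ij}\ge\delta$ for some $j\in U_n$. The same is true of $\tilde U_{n+1}$. One of $U_n$, $\tilde U_n$ contains a root of the graph associated with $[t_n+H,t_{n+1}]$, and that set grows unless it is already $\NN$. Hence one of $U_N$, $\tilde U_N$ equals $\NN$, say the first.

Then $g_i\ge c(M-m)$ on $[t_N,t_N+2H]$ for all $i$, with $c=e^{-2\mu H}\rho^N/2$. By \eqref{eq:convex}, $M-z_i\ge e^{-\mu H}c(M-m)$ on $[t_N+H,t_N+2H]$. The interval $[m,M]$ has thus shrunk by a fixed factor in a fixed time, which proves exponential consensus.

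\emph{Item 2.} Suppose that agent $1$ violates \eqref{eq:N}. Let $p$ solve
\[
\dot p(t)=-\sum_ja_{1j}\,p(t-h_{1j}),\qquad p=1\text{ for }t\le0 .
\]
The characteristic equation has no real root. For such an equation every solution has arbitrarily large zeros \cite[Chapter 2]{GL91}. Let $T_0$ be the first zero of $p$. Some $h_{1j}$ is positive, so $\dot p(T_0)<0$. Hence $p(T_1)=-\eta<0$ for some $T_1>T_0$.

Take $R\ge\max_jh_{1j}$ and $P=R+T_1$, and choose the delays on $[nP,(n+1)P)$ as follows.
\begin{itemize}
\item The agents $i\ne1$ have no processing delay. They receive the value $v=x_1((n-1)P)$ from agent $1$, and current values from their other neighbors.
\item For the first $R$ time units, agent $1$ has no processing delay and receives the values $x_j(nP)$. For the remaining $T_1$ units, $\tau_{1j}=h_{1j}$ and $\sigma_{1j}=0$.
\end{itemize}
One period acts on $(x(nP),v)\in\mathbb R^{N+1}$ by a matrix $M_R$.

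Let $R\to\infty$. By strong connectivity, the agents $i\ne1$ converge to $v$. During the first phase, agent $1$ converges to $\bar x=\sum_ja_{1j}x_j(nP)/d_1$. During the second, it follows $v+p(\cdot)(\bar x-v)$ in the limit. So $M_R$ converges to the map
\[
x_1^+=v+\eta(v-\bar x),\qquad x_i^+=v\quad(i\ne1),\qquad v^+=x_1 .
\]
On the subspace where the $x_i$ with $i\ne1$ coincide, this map has characteristic polynomial $(\zeta-1)(\zeta^2+\zeta-\eta)$, which has a root less than $-1$. Hence $M_R$ has spectral radius greater than $1$ for large $R$.

\emph{Item 3.} Define $p$, $T_0$, $T_1$ and $\eta$ as above for $\dot p(t)=-d\,p(t-h)$. Let agent $i$ listen to agent $i+1$ modulo $3$. Activate one link at a time, with weight $d$, and precede each activation by a pause of length $h$. Activating the link of agent $i$ for a time $t$ replaces $x_i$ by $x_{i+1}+p(t)(x_i-x_{i+1})$.

Start from $(0,1,0)$. Activate agent $1$ for the time $T_1$, and then agent $2$ for the time $T_0$. The state becomes $(1+\eta,0,0)$, which is the initial one shifted cyclically and multiplied by $1+\eta$. Repeating with shifted indices gives a periodic schedule that uses every link, and an unbounded solution.
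\end{proof}

Items 1 and 2 show that \eqref{eq:N} is necessary and sufficient on each fixed strongly connected graph, directed or not. In the example of item 2 the time stamps on every link are nondecreasing, so the instability is not due to a reordering of messages.

\begin{remark}
In the Hegselmann--Krause and Motsch--Tadmor models with reaction delay \cite{Has20,CHP26}, the weights depend on the states. Suppose that $d_i\le1$ and that the weights $a_{ij}$, $i\ne j$, are bounded below by a positive constant on bounded sets, as happens for a positive continuous influence function. The invariance of $[m,M]$ does not use connectivity, so solutions are bounded when $h\le1/e$. Item 1 then gives exponential consensus for all initial data, without symmetry of the weights.
\end{remark}

Table~\ref{tab} collects the results for integrators on a strongly connected graph.

\begin{table}[ht]
\centering
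\begin{tabular}{l|l||l}
Processing delays & Transmission delays & Margin on $h$\\ \hline
uniform, time-varying & none & between $\frac3\pi h_c$ and $h_c$\quad(Th.~\ref{th:uniform})\\[3pt]
non-uniform, time-varying & arbitrary, constant & $1/(2d)$, exact\quad(Th.~\ref{th:nonuniform})\\[3pt]
non-uniform, time-varying & bounded, time-varying & $1/(ed)$, exact\quad(Th.~\ref{th:indep})
\end{tabular}
\caption{Margins for a common bound $h$. In the second row all in-degrees equal $d$. In the third row $d$ is the largest in-degree.}
\label{tab}
\end{table}

\section{Examples}
\label{sec:examples}

We consider integrators, with $\sigma_{ij}=0$ and all nonzero weights equal to $a$.

\subsection{Directed loop}

Each agent listens to the next one around a loop. Up to conjugation, the nonzero eigenvalues of $L$ have $\alpha_k=\pi k/N$ and modulus $2a\sin\alpha_k$, for $1\le k\le N/2$. Let $N\ge4$, so that $\alpha_1\le\pi/4$. The function $\alpha/\sin\alpha$ is increasing. If $\alpha_k>\pi/4$, then $k\ge2$ and
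\[
\frac{b(\alpha_k)}{\sin\alpha_k}=\frac32-\frac12\,\alpha_k\cot\alpha_k\ge1+\frac{\alpha_k^2}6\ge1+\frac23\,\alpha_1^2\ge\frac{\alpha_1}{\sin\alpha_1}.
\]
The minimum in \eqref{eq:main1} is therefore attained at $k=1$. The exact margin for average consensus under a uniform time-varying delay is
\[
h_v=h_c=\frac{\pi/N}{2a\sin(\pi/N)} .
\]
For non-uniform time-varying delays, Theorem~\ref{th:nonuniform} places the margin for consensus between $1/(2a)$ and this value. The two differ by a factor $1+O(N^{-2})$.

\subsection{Undirected loop and complete graph}

For non-uniform time-varying delays, the arXiv version of \cite{BFT} gives the sufficient bounds $2\sin^2(\pi/N)/(3aN)$ for the undirected loop and $1/(aN(N-1))$ for the complete graph. Theorem~\ref{th:nonuniform} gives $1/(4a)$ and $1/(2a(N-1))$, and does not need the delays to be symmetric.

On any connected undirected graph, the margin is at most $3/(2\|L\|)$, and $\|L\|\ge\max_id_i$. So the bound $1/(2\max_id_i)$ is always within a factor $3$ of the true margin.

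\section{Conclusions}

For directed networks, time variation of the processing delays has a small and quantifiable effect. It costs at most the factor $3/\pi$ when the delay is uniform. It costs nothing when the delays are non-uniform and one asks for a guarantee valid in every network. Time variation of the transmission delays or of the topology is more harmful, and lowers the threshold from $1/2$ to $1/e$.

Two questions are not settled here. One is the exact value of $h_v(\lambda)$ for $0<|\arg\lambda|<\pi/4$. The other is the exact margin of an individual graph under non-uniform time-varying processing delays, when there is no transmission delay.

\begin{thebibliography}{99}
\small
\bibitem{BS20} R.~Bhusal and K.~Subbarao. Consensus control of linear multi-agent systems with non-uniform time-varying communication delays. arXiv:2012.03676, 2020.
\bibitem{BFT} P.-A.~Bliman and G.~Ferrari-Trecate. Average consensus problems in networks of agents with delayed communications. arXiv:math/0503009, 2005; \emph{Automatica}, 44:1985--1995, 2008.
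\bibitem{CHM58} R.~E.~Chandler, R.~Herman and E.~W.~Montroll. Traffic dynamics: studies in car following. \emph{Oper. Res.}, 6:165--184, 1958.
\bibitem{CHP26} E.~Continelli, J.~Haskovec and C.~Pignotti. Consensus and flocking with transmission and reaction delays. arXiv:2604.18848, 2026.
\bibitem{GL91} I.~Gy\H{o}ri and G.~Ladas. \emph{Oscillation Theory of Delay Differential Equations}. Clarendon Press, 1991.
\bibitem{HVL93} J.~K.~Hale and S.~M.~Verduyn Lunel. \emph{Introduction to Functional Differential Equations}. Springer, 1993.
\bibitem{HS96} T.~Hara and J.~Sugie. Stability region for systems of differential-difference equations. \emph{Funkcial. Ekvac.}, 39:69--86, 1996.
\bibitem{Has20} J.~Haskovec. A simple proof of asymptotic consensus in the Hegselmann--Krause and Cucker--Smale models with renormalization and delay. arXiv:2005.13589, 2020.
\bibitem{HMPR59} R.~Herman, E.~W.~Montroll, R.~B.~Potts and R.~W.~Rothery. Traffic dynamics: analysis of stability in car following. \emph{Oper. Res.}, 7:86--106, 1959.
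\bibitem{JLM03} A.~Jadbabaie, J.~Lin and A.~S.~Morse. Coordination of groups of mobile autonomous agents using nearest neighbor rules. \emph{IEEE Trans. Automat. Control}, 48:988--1001, 2003.
\bibitem{JLC22} W.~Jiang, K.~Liu and T.~Charalambous. Multi-agent consensus with heterogeneous time-varying input and communication delays in digraphs. \emph{Automatica}, 135:109950, 2022.
\bibitem{KR07} C.-Y.~Kao and A.~Rantzer. Stability analysis of systems with uncertain time-varying delays. \emph{Automatica}, 43:959--970, 2007.
\bibitem{KZ23} R.~Kapica and R.~Zawiski. Conditions for asymptotic stability of first order scalar differential-difference equation with complex coefficients. \emph{Arch. Control Sci.}, 33:607--629, 2023.
\bibitem{LV10} I.~Lestas and G.~Vinnicombe. Heterogeneity and scalability in group agreement protocols: beyond small gain and passivity approaches. \emph{Automatica}, 46:1141--1151, 2010.
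\bibitem{Mal23} V.~V.~Malygina. The Myshkis $3/2$ theorem and its generalizations. \emph{Sib. Math. J.}, 64:1372--1384, 2023.
\bibitem{MR97} A.~Megretski and A.~Rantzer. System analysis via integral quadratic constraints. \emph{IEEE Trans. Automat. Control}, 42:819--830, 1997.
\bibitem{Mo04} L.~Moreau. Stability of continuous-time distributed consensus algorithms. arXiv:math/0409010, 2004.
\bibitem{MPA10} U.~M\"unz, A.~Papachristodoulou and F.~Allg\"ower. Delay robustness in consensus problems. \emph{Automatica}, 46:1252--1265, 2010.
\bibitem{Mys51} A.~D.~Myshkis. On solutions of linear homogeneous differential equations of the first order of stable type with a retarded argument (in Russian). \emph{Mat. Sb.}, 28(70):641--658, 1951.
\bibitem{OSM04} R.~Olfati-Saber and R.~M.~Murray. Consensus problems in networks of agents with switching topology and time-delays. \emph{IEEE Trans. Automat. Control}, 49:1520--1533, 2004.
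\bibitem{PC23} A.~V.~Proskurnikov and G.~C.~Calafiore. Delay robustness of consensus algorithms: continuous-time theory. \emph{IEEE Trans. Automat. Control}, 68:5301--5316, 2023.
\bibitem{STZ02} J.~W.-H.~So, X.~Tang and X.~Zou. Stability in a linear delay system without instantaneous negative feedback. \emph{SIAM J. Math. Anal.}, 33:1297--1304, 2002.
\bibitem{SWX08} Y.~G.~Sun, L.~Wang and G.~Xie. Average consensus in networks of dynamic agents with switching topologies and multiple time-varying delays. \emph{Systems Control Lett.}, 57:175--183, 2008.
\bibitem{TL08} Y.-P.~Tian and C.-L.~Liu. Consensus of multi-agent systems with diverse input and communication delays. \emph{IEEE Trans. Automat. Control}, 53:2122--2128, 2008.
\bibitem{Yor70} J.~A.~Yorke. Asymptotic stability for one dimensional differential-delay equations. \emph{J. Differential Equations}, 7:189--202, 1970.
\end{thebibliography}

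\end{document}
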